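# Hankel determinants of P-recursive sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all P-recursive integer sequences whose Hankel determinants satisfy a linear recurrence with constant coefficients, possibly after division by a power with quadratic exponent. Their generating functions are rational, or quadratic with a solvable polynomial Pell equation. In particular, the Hankel determinants of a P-recursive integer sequence either satisfy such a recurrence or exceed $\rho^{n^2}$ in absolute value infinitely often, for some $\rho>1$. On the way we show that Pólya's inequality for Hankel determinants is an equality for every function with finitely many singularities, and we settle for these functions the borderline case of his rationality criterion.

## 1. Introduction

The Hankel determinants
$$H_n=\det_{0\le i,j\le n-1}(a_{i+j})$$
of a counting sequence $(a_n)$ are usually huge numbers without visible structure. There are well-known exceptions. The Catalan numbers give $H_n=1$, and the large Schröder numbers give $H_n=2^{\binom n2}$. More generally, let $a_n$ be the total weight of the paths from $(0,0)$ to $(n,h)$ which stay weakly above the horizontal axis and use up-steps of weight $1$, level steps of a fixed weight, and down-steps of weight $c$. Cigler and Krattenthaler [8, Theorem 1] proved that
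$$H_n=\begin{cases}(-1)^{n_1\binom{h+1}2}\,c^{(h+1)^2\binom{n_1}2}&n=n_1(h+1),\\ 0&n\not\equiv0\pmod{h+1}.\end{cases}\tag{1.1}$$

Many evaluations of this shape have been found since (see e.g. [7, 9, 14] and the references in [15]). In them, $H_n$ is a power with quadratic exponent times a *C-finite* sequence, that is, a sequence with rational generating function. The series $F(x)=\sum_{n\ge0}a_nx^n$ is quadratic in these examples. We show that there can be no others.

Recall that $(a_n)$ is *P-recursive* if it satisfies a linear recurrence with polynomial coefficients, or, equivalently, if $F$ is D-finite [26, Section 6.4]. This includes all algebraic series. We say that $F$ has *finitely many singularities* if it converges near $0$ and continues analytically along every path that starts there and avoids a fixed finite set. Every convergent D-finite series has this property.

**Theorem 1.** *Let $(a_n)$ be a sequence of integers. Assume that it is P-recursive, or that $F$ has finitely many singularities. Then the following are equivalent.*

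(i) *For some integers $c\ne0$ and $k\ge1$, the numerators and denominators of the numbers $H_n/c^{\lfloor n^2/2k\rfloor}$ are at most $e^{o(n^2)}$ in absolute value.*

(ii) *For some integers $c\ne0$ and $k\ge1$, the sequence $H_n/c^{\lfloor n^2/2k\rfloor}$ is C-finite.*

(iii) *For some integers $c\ne0$ and $k\ge1$, and some $b\in\mathbb Z[x]$ with $b(0)=1$ and $\deg b\le k$, we have*
$$F\in\mathbb Q\Big(x,\sqrt{b(x)^2-4cx^{2k}}\Big).$$

**Corollary 2.** *Under the same assumptions, either $\limsup|H_n|^{1/n^2}>1$, or $(H_n)$ is C-finite. The latter happens if and only if* (iii) *holds with $c=1$.*

*Remarks.* (1) Condition (iii) says that $F$ is a rational function of $x$ and of the Catalan generating function evaluated at $cx^{2k}/b(x)^2$. The paths in (1.1) correspond to $k=1$.

(2) Some assumption on $(a_n)$ is necessary. Arbitrary integer weights on the level steps at the various heights produce uncountably many sequences with $H_n=1$.

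(3) The implication (iii) $\Rightarrow$ (ii) is the easy one, and the papers cited above contain many instances of it. The point of the theorem is that a bound on the size of $H_n$ forces $F$ to be quadratic. The closest results known to us start from a series that is already algebraic. Bombieri and Cohen [3] related the heights of Padé approximations of algebraic functions to torsion on Jacobians, and Zannier [28] analysed the continued fraction of $\sqrt{D(x)}$ by means of generalised Jacobians.

The proof requires the exact growth rate of $H_n$. Put $f(z)=\sum_{n\ge0}a_nz^{-n-1}$, and let $\kappa$ be the smallest logarithmic capacity of a compact set outside which $f$ has a single-valued meromorphic continuation. The next two theorems hold for complex $a_n$.

**Theorem 3.** *If $F$ has finitely many singularities, then $\limsup|H_n|^{1/n^2}=\kappa$. If $\kappa>0$, there is a constant $C$ such that, for each $\varepsilon\in(0,1)$ and all large $N$,*
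$$\max_{N\le n\le(1+\varepsilon)N}\big(\log|H_n|-n^2\log\kappa\big)\ge-C\varepsilon N^2.\tag{1.2}$$

A P-recursive sequence which is not eventually zero has a *Gevrey order*, that is, a rational number $s$ with $0<\limsup(|a_n|/n!^s)^{1/n}<\infty$ (Perron [20]; see also [22]).

**Theorem 4.** *If $(a_n)$ is P-recursive of Gevrey order $s>0$, then*
$$\limsup_{n\to\infty}\frac{\log|H_n|}{n^2\log n}=s.$$

*Remark.* The inequality $\limsup|H_n|^{1/n^2}\le\kappa$ is Pólya's [21]. Goluzin showed by examples that it can be sharp (see [12]). For algebraic functions with branch points in general position, much finer asymptotics of the associated Padé approximants are due to Aptekarev and Yattselev [2]. Theorem 3 needs no such restriction, and it allows $H_n$ to vanish infinitely often, as happens in (1.1).

Section 2 contains the algebraic preliminaries, including the implication (iii) $\Rightarrow$ (ii). In Section 3 we show that smallness of the $H_n$ spreads to other minors of the Hankel matrix. Section 4 provides the potential theory. Theorems 3 and 4 are proved in Section 5. Theorem 1 is deduced in Section 6 from a more general statement, Theorem 14. Corollaries follow in Section 7, and open questions in Section 8.

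## 2. Some facts about Hankel determinants

The *degree* of a Laurent series in $1/z$ is its largest exponent. Let $\ell$ be the linear functional on polynomials with $\ell(z^n)=a_n$, so that $\ell(S)$ is the coefficient of $z^{-1}$ in $Sf$. Given a polynomial $Q$, we write $P$ for the polynomial part of $Qf$, and we call
$$R=Qf-P=\sum_{j\ge0}\ell(Qz^j)z^{-j-1}$$
the *remainder* of $Q$. The coefficient vector of $Q$ shows that
$$Q\ne0\text{ and }\deg R<-n\quad\Longrightarrow\quad H_j=0\text{ for }\deg Q<j\le n.\tag{2.1}$$
By Kronecker's criterion, $f$ is rational if and only if $H_n=0$ for all large $n$.

Put
$$\mathbf H(n,m)=(a_{i+j})_{0\le i<n,\ 0\le j<n+m},\qquad \tau_n(w)=\det_{0\le i,j\le n-1}\ell(z^{i+j}w),$$
with $\tau_0=1$. Let $v$ be $\infty$ or, if the $a_n$ are integers, a prime. We define $T_v(n,m)$ as the supremum of $|\tau_n(w)|_v$ over all monic $w$ of degree $m$ whose roots have absolute value $1$ in $\mathbb C$, respectively in $\mathbb C_p$. Thus $T_v(n,0)=|H_n|_v$. We abbreviate $T_\infty$ to $T$.

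**Lemma 5.** *The product of the $n$ singular values of $\mathbf H(n,m)$ is at most $T(n,m)$. For a prime $p$, the number $T_p(n,m)$ is the largest $p$-adic absolute value of a maximal minor of $\mathbf H(n,m)$.*

*Proof.* Let $w=\prod_{i=1}^m(z-t_i)$. By the Cauchy–Binet formula and the dual Jacobi–Trudi identity, $\tau_n(w)=\sum_\lambda\pm\mu_\lambda s_\lambda(t_1,\dots,t_m)$. Here $\mu_\lambda$ runs through the maximal minors, and the $s_\lambda$ are distinct Schur polynomials with at most $m$ rows. These are orthonormal for Weyl's probability measure on the torus. Hence $\sum|\mu_\lambda|^2\le T(n,m)^2$, which is the first claim. They are also unitriangular with respect to monomials. Hence the Gauss norm of $\tau_n(w)$, which is $T_p(n,m)$, equals $\max|\mu_\lambda|_p$. $\square$

If the $a_n$ are integers and $f$ is not rational, let $d_n>0$ be the greatest common divisor of all $n\times n$ minors of $(a_{i+j})_{i,j\ge0}$. Laplace expansion shows that $d_n\mid d_{n+1}$.

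**Lemma 6.** (a) *The minors formed from the first $n$ rows already have greatest common divisor $d_n$.*

(b) *If $Q$ has coefficients in $\mathbb Z[\mathrm i]$ and $\deg R<-n$, then $d_{n+1}/d_n$ divides all coefficients of $R$.*

*Proof.* (a) The minor with row set $I$ and column set $J$ equals $\frac1{n!}\ell^{\otimes n}(A_IA_J)$, where $A_I=\det(z_r^{\,i})_{1\le r\le n,\,i\in I}$. The product $A_IA_J$ is $A_{\{0,\dots,n-1\}}$ times an integer combination of alternants.

(b) We may assume $Q\in\mathbb Z[z]$. Fix $j\ge n$. Take the rows $0,\dots,n-1,j$, any $n$ columns, and the additional column $(\ell(Qz^i))_i$, which is an integer combination of columns. The resulting determinant is divisible by $d_{n+1}$. It equals $\pm\ell(Qz^j)$ times a minor from the first $n$ rows. Now use (a). $\square$

With $\Delta(z)=z^kb(1/z)$, the implication (iii) $\Rightarrow$ (ii) reads as follows.

**Proposition 7.** *Let $\Delta\in\mathbb Q[z]$ be monic of degree $k\ge1$, let $c\in\mathbb Q^*$, and put $y=\sqrt{\Delta^2-4c}=z^k+\cdots$. If $f\in\mathbb Q(z,y)$, then $H_n/c^{\lfloor n^2/2k\rfloor}$ is C-finite.*

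*Proof.* Write $f=(A+B/y)/D$ with polynomials $A,B,D$, where $D$ is monic of degree $d$. Let $\ell_0(S)$ be the coefficient of $z^{-1}$ in $S/y$. Then $\ell(DS)=\ell_0(BS)$.

Put $u=(\Delta+y)/2$, $\bar u=c/u$, and $\Delta_j=u^j+\bar u^j$. For $j\ge1$ this is a monic polynomial of degree $kj$. Since $\Delta_j/y$ differs from a polynomial by $2\bar u^j/y$, we have
$$\ell_0(S\Delta_j)=0\quad\text{if }\deg S<kj.\tag{2.2}$$
Moreover, $\Delta_j\Delta_{j'}=\Delta_{j+j'}+c^{j'}\Delta_{j-j'}$ for $j\ge j'$.

We compute $H_n$ in the monic basis which consists of the $z^i$ for $i<d+k$ and of the $Dz^r\Delta_j$ for $j\ge1$, $0\le r<k$. Divide the row and the column belonging to $Dz^r\Delta_j$ by $c^{j/2}$. By (2.2), the first $d+k$ rows and columns have finite support. For $j\ge j'\ge1$ and $j+j'$ large, the entry belonging to $(j,r)$ and $(j',r')$ becomes
$$c^{(j'-j)/2}\,\ell_0(BDz^{r+r'}\Delta_{j-j'}).$$
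This vanishes for large $j-j'$. So the matrix is banded and, outside a finite corner, invariant under shifting both indices by $k$.

Expand its leading minor $M_n$ over permutations, choosing the columns for the rows $0,1,2,\dots$ in turn. After $i$ rows, the set of used columns is determined by its intersection with a window of fixed size around $i$. This intersection also determines the sign created by the next choice. Hence $M_n$ is a fixed entry of a product of $n$ transfer matrices which eventually repeat with period $k$. Thus $(M_n)$ is C-finite.

Finally, for $n\ge d$ we have $H_n=c^{e(n)}M_n$ with $e(n)=\sum_{0\le i<n-d}\lfloor i/k\rfloor$, and $e(n)-\lfloor n^2/2k\rfloor$ is linear on each residue class modulo $2k$. $\square$

## 3. Condensation

The Desnanot–Jacobi identity [19, Section 2.3], applied to the sequence $\ell(w\,(z-t)^j)$, gives
$$\tau_n\big(w(z-t)\big)^2=\tau_n(w)\,\tau_n\big(w(z-t)^2\big)-\tau_{n+1}(w)\,\tau_{n-1}\big(w(z-t)^2\big).$$
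Consequently, for $n,m\ge1$,
$$T_v(n,m)^2\le T_v(n,m-1)\,T_v(n,m+1)+T_v(n+1,m-1)\,T_v(n-1,m+1).\tag{3.1}$$
If $v$ is a prime, the sum may be replaced by the maximum. The use of this identity for growth estimates goes back to Hadamard [13]. We treat (3.1) as a discrete maximum principle.

**Lemma 8.** *Let $0\le n_0<L$, $M=L-n_0$, and $\mathcal T=\{(n,m):n\ge n_0,\ m\ge0,\ n+m\le L\}$. Let $\Lambda\ge0$. Suppose that $\log T_v\le U$ on $\mathcal T$, and that*
$$\log|H_n|_v\le U-\Lambda\frac{(n-n_0)^2}{M^2}\qquad(n_0\le n\le L).$$
*Then, on $\mathcal T$,*
$$\log T_v(n,m)\le U-\Lambda\frac{(n-n_0)^2(L-n-m)^2}{M^4}+\theta M^2,$$
*where $\theta=1$ for $v=\infty$ and $\theta=0$ otherwise.*

*Proof.* For a prime $v$ we take $\theta>0$ and let it tend to $0$ at the end. Put
$$\varphi(n,m)=U-\Lambda(n-n_0)^2(L-n-m)^2/M^4+\theta m(M-m).$$
On the three sides of $\mathcal T$ we have $T_v\le e^{\varphi}$. The second differences of $\varphi$ in the directions $(0,1)$ and $(1,-1)$ are at most $-2\theta$.

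Suppose that the maximum $\mu$ of $T_ve^{-\varphi}$ exceeds $1$. Then it is attained at an interior point. There (3.1) gives $\mu^2\le2e^{-2}\mu^2$ if $v=\infty$, and $\mu^2\le e^{-2\theta}\mu^2$ otherwise. Both are absurd. $\square$

**Lemma 9.** *Let the $a_n$ be integers and $f$ not rational. If $|H_n|_p\le Ce^{-\gamma n^2}$ for all $n\ge0$, where $\gamma>0$, then $|d_n|_p\le Ce^{-\gamma n^2}$.*

*Proof.* We have $T_p\le1\le C$. Apply Lemma 8 with $n_0=0$, $U=\log C$, $\Lambda=\gamma L^2$, and let $L\to\infty$. This gives $T_p(n,m)\le Ce^{-\gamma n^2}$ for all $m$. Now use Lemmas 5 and 6(a). $\square$

## 4. Sets of minimal capacity

In this section $F$ has finitely many singularities, and $\Sigma$ is a finite set in the $z$-plane off which $f$ can be continued. We need the following structure theorem.

**Theorem 10** (Stahl [25, Theorems 2, 4, 7 and Section 5.3]; see also [2]). *After adding finitely many points to $\Sigma$, there is a compact set $K$ of capacity $\kappa$, with connected complement, such that $f$ is holomorphic and single-valued outside $K\cup\Sigma$. The set $K$ is empty, or it is the closure of finitely many disjoint open analytic arcs with end points in $\Sigma$. Along each arc, the continuations $f_+$ and $f_-$ from the two sides are different functions, and the Green function $g$ of the complement of $K$, with pole at $\infty$, has equal normal derivatives on the two sides.*

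We set $g=0$ on $K$. Then $g$ is continuous, and $g=\log|z|-\log\kappa+o(1)$ at $\infty$.

We write $\|S\|_E$ for the maximum of $|S|$ on a compact set $E$, and we use the following standard facts (see [23, Chapters 3 and 5] and [18, Section 3.2]).

* *Bernstein–Walsh inequality.* We have $|S|\le\|S\|_K\,e^{g\deg S}$.
* *Fekete points.* Let $\zeta_1,\dots,\zeta_n$ be Fekete points of a compact set $E$ of positive capacity, and let $V_n=(\zeta_i^{\,j})_{1\le i\le n,\,0\le j<n}$. Then $\log|\det V_n|=\frac12n^2\log\operatorname{cap}E+o(n^2)$. The Lagrange polynomials at these points are bounded by $1$ on $E$. Hence, for $\deg S<n$, the Euclidean norm of $(S(\zeta_i))_i$ and $\|S\|_E$ agree up to a factor $\sqrt n$. For $E=K$, the polynomials $\omega_n=\prod(z-\zeta_i)$ satisfy $\|\omega_n\|_K^{1/n}\to\kappa$, and $|\omega_n|^{1/n}\to\kappa e^g$ locally uniformly off $K$.
* *Upper limits.* We allow subharmonic functions to be identically $-\infty$. If subharmonic functions $u_\nu$ are locally uniformly bounded above, then the upper regularisation $u=(\limsup u_\nu)^*$ is subharmonic. Moreover, $\limsup\max_Eu_\nu\le\max_Eu$ for compact $E$ (Hartogs' lemma).
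* *Removable singularities.* An isolated singularity of a subharmonic function which is bounded above is removable.

If $\widehat{\mathbf H}$ denotes the matrix of the bilinear form $\ell(QS)$ in the Lagrange bases, then
$$\mathbf H(n,m)=V_n^{\mathsf T}\,\widehat{\mathbf H}\,V_{n+m}.\tag{4.1}$$

The first lemma is Pólya's estimate with an additional weight.

**Lemma 11.** *We have $\limsup|H_n|^{1/n^2}\le\kappa$. If $\kappa>0$, then $\log T(n,m)\le n^2\log\kappa+Cnm+o(n^2)$, uniformly in $m$.*

*Proof.* Let $E$ be a compact neighbourhood of $K\cup\Sigma$. Integration of $Sf$ over a cycle in $E$ gives $|\ell(S)|\le C_E\|S\|_E$. In the Lagrange basis for $E$ we therefore get
$$|\tau_n(w)|\le|\det V_n|^2\,n!\,(C_E\|w\|_E)^n.$$
Let $E$ shrink to $K\cup\Sigma$, which has capacity $\kappa$. $\square$

From now on let $K\ne\emptyset$. The next lemma is the only place where the equality of the normal derivatives is used. We apply it twice, once with $r=1$ and once with $r=2$. For a related use of the maximum principle see [27].

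**Lemma 12.** *Let $\Omega\subset\mathbb C$ be an open set containing $K$, and let $r\in\{1,2\}$. Let $q_\nu\in\mathbb C[z][Y]$ have degree at most $r$ in $Y$, and let $A_\nu$ be the coefficient of $Y^r$. Given $\lambda_\nu\ge0$ and $m_\nu\to\infty$, put*
$$\Phi_\nu=\frac1{m_\nu}\log\max\big(|q_\nu(f)|e^{\lambda_\nu g},\ |A_\nu|e^{-\lambda_\nu g}\big)\quad\text{on }\Omega\setminus(K\cup\Sigma).$$
*Suppose that there is a continuous function $h$ on $\Omega$ such that, for each compact $E\subset\Omega\setminus\Sigma$, we have $\Phi_\nu\le h$ on $E\setminus K$ for all large $\nu$. If $r=2$, suppose in addition that $m_\nu^{-1}\log|q_\nu'(f)|$ obeys the same bound, where $q'=\partial q/\partial Y$, and that $\lambda_\nu/m_\nu\to\infty$. Then $(\limsup\Phi_\nu)^*$ extends to a subharmonic function on $\Omega$.*

*Proof.* Off $K\cup\Sigma$ the $\Phi_\nu$ are subharmonic. Take a point of $K\setminus\Sigma$ at which $\rho=f_+-f_-$ is not zero. Let $U$ be a small disc around it, cut by $K$ into halves $U_\pm$. By Theorem 10, the function $G$ which equals $\pm g$ on $U_\pm$ is harmonic in $U$. Omitting the index $\nu$, we see that
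$$\Psi=\frac1m\log\max\big(|q(f_+)|e^{\lambda G},\ |q(f_-)|e^{-\lambda G}\big)$$
is subharmonic in $U$.

On $U_+$ we have $f_+=f$, and $q(f_-)$ equals $q(f)-\rho A$ if $r=1$, and $q(f)-\rho q'(f)+\rho^2A$ if $r=2$. Hence each of $e^{m\Phi}$ and $e^{m\Psi}$ is at most a constant times the other, plus, if $r=2$, a constant times $|q'(f)|e^{-\lambda g}$. The same holds on $U_-$.

It follows that the $\Psi_\nu$ are uniformly bounded above for large $\nu$, and that $\limsup\Psi_\nu=\limsup\Phi_\nu$ on $U\setminus K$. Thus $(\limsup\Psi_\nu)^*$ extends our function across $K\cap U$. These extensions are compatible, because subharmonic functions which agree almost everywhere are equal. The result is at most $h$. So it extends across the zeros of $\rho$ on $K\setminus\Sigma$, which are isolated, and then across $\Sigma\cap\Omega$. $\square$

The convergence theory of Padé approximants [11, 24] deals with exactly orthogonal polynomials. We need to know that no polynomial is even approximately orthogonal too far beyond its degree.

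**Proposition 13.** *Let $\kappa=1$ and $\varepsilon,\eta\in(0,1)$. If $N$ is large, then for every polynomial $Q$ of degree less than $N$ there is a polynomial $S\ne0$ of degree less than $(1+\varepsilon)N$ with*
$$|\ell(QS)|\ge e^{-\eta N}\|Q\|_K\|S\|_K.$$

*Proof.* Suppose that, for infinitely many $N$, this fails for some $Q$ with $\|Q\|_K=1$. Fix $t\in(0,\eta/2)$ such that $g>t$ on $\Sigma\setminus K$. Let $\sigma$ be the monic polynomial with simple zeros at the points of $\Sigma\setminus K$. For small $\delta>0$ put $\tilde Q=\sigma^{\lfloor\delta N\rfloor}Q$, and let $P$ and $R$ belong to $\tilde Q$. Constants in $O(\cdot)$ will not depend on $\delta$ or $N$. We have
$$\|\tilde Q\|_K\ge e^{-O(\delta)N},\qquad|\tilde Q|\le e^{N(g+O(\delta))}\quad\text{on }\{g\le t\}.\tag{4.2}$$

Let $\omega=\omega_n$ with $n=\lfloor(1+\varepsilon/2)N\rfloor$. Let $\Gamma$ consist of a cycle in $\{0<g\le\delta\}$ around $K$ and of small circles around the points of $\Sigma\setminus K$. For $t/2\le g(z)\le t$, Cauchy's formula gives
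$$R(z)=\ell(\tilde QS_z)+\frac1{2\pi\mathrm i\,\omega(z)}\oint_\Gamma\frac{\tilde Q(\zeta)\omega(\zeta)f(\zeta)}{z-\zeta}\,d\zeta,\qquad S_z(\zeta)=\frac{\omega(z)-\omega(\zeta)}{\omega(z)(z-\zeta)}.$$

The norms $\|S_z\|_K$ are bounded, and $\deg(\sigma^{\lfloor\delta N\rfloor}S_z)<(1+\varepsilon)N$ for small $\delta$. By our assumption, the first term is therefore at most $e^{-\eta N+O(\delta)N}$. On the cycle around $K$ the integrand is at most $e^{O(\delta)N}$. On the circles it is bounded if their radii are small enough in terms of $\delta$, owing to the power of $\sigma$. Since $\eta>2t$, we obtain for large $N$
$$|R|\le\exp\big(-(1+\varepsilon/2)Ng+O(\delta)N\big)\quad\text{on }\{t/2\le g\le t\}.\tag{4.3}$$

Apply Lemma 12 with $\Omega=\{g<t\}$, $q=\tilde QY-P$, $m=N$ and $\lambda=(1+\varepsilon/4)N$. A constant $h$ will do, since $|\tilde Q|$ and $|P|$ are at most $e^{O(N)}$ on $\Omega$. By (4.2) and (4.3), the resulting subharmonic function is at most $-\varepsilon t/8+O(\delta)$ on $\{t/2<g<t\}$. By the maximum principle it is so on all of $\Omega$.

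Hartogs' lemma on $\{g=\delta\}$ now gives $\|\tilde Q\|_K\le\exp(-\varepsilon tN/8+O(\delta)N)$. For small $\delta$ this contradicts (4.2). $\square$

## 5. Main theorems, I

In this section we prove the two growth theorems.

*Proof of Theorem 3.* By Lemma 11 it remains to prove (1.2). Replacing $a_n$ by $a_n\kappa^{-n}$, we may assume $\kappa=1$. Put $m=\lfloor\varepsilon N/3\rfloor$ and $n=N+m$.

Take $E=K$ in (4.1). Proposition 13, applied with $n,\varepsilon/5,\varepsilon$ in place of $N,\varepsilon,\eta$, shows that all $n$ singular values of $\widehat{\mathbf H}$ are at least $e^{-\varepsilon n}/(n+m)$. The product of the $n$ smallest singular values of $V_{n+m}$ is at least
$$|\det V_{n+m}|\cdot\|V_{n+m}\|^{-m}\ge e^{-O(nm)-o(n^2)}.$$
Also $|\det V_n|=e^{o(n^2)}$. Hence (4.1) and Lemma 5 give
$$\log T(N+m,m)\ge-O(\varepsilon)N^2.\tag{5.1}$$

We apply Lemma 8 with $n_0=N$ and $L=N+3m$. By Lemma 11 we may take $U=O(\varepsilon)N^2$. If $\log|H_j|\le U-\Lambda$ for all $N\le j\le N+3m$, with $\Lambda\ge0$, then
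$$\log T(N+m,m)\le U-\Lambda/81+9m^2.$$
By (5.1) this forces $\Lambda=O(\varepsilon)N^2$, which proves (1.2). $\square$

*Proof of Theorem 4.* For a parameter $N$ put $\tilde a_j=a_jN^{-sj}$. The Hankel determinants of this sequence are $N^{-sn(n-1)}H_n$, and $|\tilde a_j|\le e^{O(N)}$ for $j=O(N)$. The choice $n=N$ shows that the upper limit is at most $s$. Assume, for a contradiction, that $\log|H_n|\le s'n^2\log n+O(1)$ with $0\le s'<s$.

*Step 1: an approximate recurrence.* Fix $k\ge3$. Apply Lemma 8 to $(\tilde a_j)$ with
$$n_0=0,\qquad L=(k+1)N,\qquad U=O(N^2),\qquad\Lambda=(s-s')L^2\log N.$$
For large $N$ it gives $\log T(N,(k-1)N)\le-\gamma N^2\log N$, with $\gamma=\gamma(k)>0$. By Lemma 5, there is then a polynomial $Q=\sum_{i<N}q_iw^i$ with $\sum|q_i|^2=1$ and
$$\Big|\sum_iq_i\tilde a_{i+j}\Big|\le e^{-kN}\qquad(0\le j<kN).\tag{5.2}$$
We now let $k$ tend to infinity slowly with $N$, so that (5.2) remains true.

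*Step 2: the Borel transform.* Write $s=\alpha/\beta$ with positive integers $\alpha,\beta$. For a suitable $r\in\{0,\dots,\beta-1\}$, the D-finite series
$$B(t)=\sum_{j\ge0}a_{\beta j+r}\frac{t^{\alpha j}}{(\alpha j)!}$$
has a finite positive radius of convergence. Define $Q^*=\sum q_i^*w^i$ by $Q^*(w^\beta)=\prod_{\zeta^\beta=1}Q(\zeta w)$, and put $Q_N(w)=Q^*(w^\alpha)$. This polynomial has degree at most $\alpha N$, its coefficients are at most $e^{O(N)}$, and its Mahler measure is at least $e^{-O(N)}$. Let
$$G_N=Q_N\big(N^{-1}\tfrac d{dt}\big)B.$$

The coefficient of $t^{\alpha j}$ in $G_N$ is
$$\frac{N^{\alpha j+sr}}{(\alpha j)!}\sum_iq_i^*\,\tilde a_{\beta i+\beta j+r}.$$
Since $Q$ divides $Q^*(w^\beta)$, it follows from (5.2) that this is at most $e^{O(N)-kN}$ for $\beta j+r<(k-\beta)N$. By Cauchy's estimates, $|G_N|\le e^{O(N)}$ on compact subsets of the Riemann surface of $B$. Hence $N^{-1}\log|G_N|\to-\infty$ near $0$. By the facts on upper limits, this holds locally uniformly on the whole surface.

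*Step 3: removal of a singularity.* After rescaling $t$, we may assume that $B$ has radius of convergence $1$ and is singular at $t=1$. Let $\gamma$ be a small circle $|t-1|=\delta$, traversed from $1+\delta$ to $1+\delta$. On it we take the branch of $B$ which is given by the series at $1-\delta$. Put
$$I(\xi)=\int_\gamma e^{-\xi(t-1)}B(t)\,dt.$$
Repeated integration by parts gives, for $|w|\ge1$,
$$\int_\gamma e^{-Nw(t-1)}G_N(t)\,dt=Q_N(w)I(Nw)+e^{-\delta Nw}\,O\big((C|w|)^{\alpha N}\big).$$

Let $W$ be a large constant. There is a radius $\varrho\in[1,2]$ such that $|Q_N|\ge(CW)^{-\alpha N}$ on the circle $|w-W|=\varrho$. Indeed, for each zero $w_i$ of $Q_N$, the mean over $\varrho$ of
$$\log\frac{\big|\varrho-|w_i-W|\big|}{\max(1,|w_i|)}$$
is at least $-\log(CW)$. On this circle, for large $N$,
$$|I(Nw)|\le e^{-\delta(W-2)N}(CW)^{2\alpha N}\le e^{-N}.$$
By the maximum principle the bound holds for $|w-W|\le1$. As $N$ is arbitrary, $I(\xi)$ decays exponentially as $\xi\to+\infty$.

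Therefore $J(\tau)=\int_0^\infty I(\xi)e^{\xi(\tau-1)}\,d\xi$ is holomorphic in a half-plane containing $1$. For $\operatorname{Re}\tau<1-\delta$ it equals the Cauchy integral $\int_\gamma B(t)\,dt/(t-\tau)$. Let $J_0$ be the same Cauchy integral inside $\gamma$. The jump relation at $1-\delta$ gives $2\pi\mathrm iB=J_0-J$, and the right-hand side is holomorphic at $1$. This is the desired contradiction. $\square$

## 6. Main theorems, II

The criterion of Pólya and Bertrandias (see [1]) proves rationality when divisibility outweighs capacity. The following theorem describes what happens when the two are in balance.

**Theorem 14.** *Let $F\in\mathbb Z[[x]]$ have finitely many singularities and not be rational. Then $\kappa\ge1$ and $d_n\le\kappa^{n^2}e^{o(n^2)}$. If also $d_n\ge\kappa^{n^2}e^{-o(n^2)}$, then*
$$\mathbb Q(z,f)=\mathbb Q\big(z,\sqrt{\Delta^2-4c}\big)$$
*for some non-constant monic $\Delta\in\mathbb Z[z]$ and some integer $c\ne0$.*

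Infinitely many $H_n$ are non-zero integers, so $\kappa\ge1$ by Lemma 11. By (1.2),
$$\text{a run of vanishing Hankel determinants starting at }n\text{ has length }o(n).\tag{6.1}$$
Since $d_n\mid H_j$ for $j\ge n$, the upper bound for $d_n$ follows from (6.1) and Lemma 11.

For the rest of the proof we assume that $\log d_n=n^2\log\kappa+o(n^2)$. Constants in $O(\cdot)$ depend only on $f$. Let $Z_\varepsilon$ be the open $\varepsilon$-neighbourhood of $\Sigma$. We first construct small Padé-type approximants, using the geometry of numbers as in [4].

**Lemma 15.** *Let $\varepsilon>0$ be small, $n$ large in terms of $\varepsilon$, and $\varepsilon n/2\le m\le2\varepsilon n$. Then there is a non-zero $Q\in\mathbb Z[\mathrm i][z]$ with the following properties.*

(a) *$\deg Q<n+m$ and $\deg R<-n+m$.*

(b) *The coefficients of $R$ are divisible by an integer $\mathfrak d\ge\kappa^{2n}e^{-O(m)}$.*

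(c) *Outside $K\cup Z_\varepsilon$,*
$$|Q|\le\kappa^ne^{ng+O(m)(1+g)},\qquad|R|\le\kappa^ne^{-ng+O(m)(1+g)}.$$

*Proof.* Let $E$ be the union of $\{g\le\varepsilon^2\}$ and of closed discs around the points of $\Sigma\setminus K$. We take the discs so small that they lie in $Z_\varepsilon$, that $\operatorname{cap}E\le\kappa e^{2\varepsilon^2}$, and that the Green function $g_E$ of $E$ is at least $g-\varepsilon$ outside $Z_\varepsilon$.

By (6.1), the matrix $\mathbf H=\mathbf H(n-m,2m)$ has rank $n-m$. Its kernel in $\mathbb Z^{n+m}$ is thus a lattice of rank $2m$. The Plücker coordinates of this lattice are, up to sign, the complementary maximal minors of $\mathbf H$ divided by their greatest common divisor, which is at least $d_{n-m}$.

Apply $V_{n+m}$, formed with the Fekete points of $E$. In (4.1) the entries of $\widehat{\mathbf H}$ are bounded by $C_E$. Hence the Plücker vector of the image has norm at most
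$$\frac{|\det V_{n+m}|\,|\det V_{n-m}|}{d_{n-m}}\,e^{o(n^2)}\le\kappa^{((n+m)^2-(n-m)^2)/2}e^{O(\varepsilon^2n^2)}=\kappa^{2nm}e^{O(m^2)}.$$
Minkowski's theorem, applied to the $\mathbb Z[\mathrm i]$-span of the image, gives a non-zero $Q$ with (a) and with $\|Q\|_E\le\kappa^ne^{O(m)}$.

For some $j$ with $n-2m\le j<n-m$ we have
$$d_{j+1}/d_j\ge(d_{n-m}/d_{n-2m})^{1/m}\ge\kappa^{2n}e^{-O(m)}.$$
So (b) follows from Lemma 6(b).

The bound for $Q$ in (c) is the Bernstein–Walsh inequality. For $R$, we use
$$P(z)=\frac1{2\pi\mathrm i}\oint\frac{Q(z)-Q(\zeta)}{z-\zeta}\,f(\zeta)\,d\zeta,$$
with a cycle in the interior of $E$. It gives $\|P\|_E\le C_\varepsilon\|Q\|_E$. Hence $|R|\le C_\varepsilon\|Q\|_E$ on $\partial E$ and on $E\setminus(K\cup Z_\varepsilon)$. Outside $E$, the maximum principle for $\log|R|+(n-m)g_E$ gives $|R|\le C_\varepsilon\|Q\|_Ee^{-(n-m)g_E}$. This proves (c). $\square$

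The next lemma is the heart of the proof. Comparing an integral determinant with a product of leading coefficients is a standard technique (cf. [5, 6]). The gain comes from Lemma 12.

**Lemma 16.** *There is an $\varepsilon\in(0,1/100)$ with the following property. For all large $N$, and $m=\lceil\varepsilon N\rceil$, there is a non-zero $q\in\mathbb C[z][Y]$ of degree at most $2$ in $Y$, with coefficient $A$ of $Y^2$, such that*
$$\deg A\le2N+32m,\qquad\deg q'(f)\le32m,\qquad\deg q(f)\le-2N-100m.\tag{6.2}$$

*Proof.* Suppose not. Then there is a sequence of pairs $(\varepsilon,N)$ without such a $q$, in which $\varepsilon\to0$ and $N$ grows as fast as we please. All limits below are taken along this sequence.

Let $Q_1$ and $Q_2$ be given by Lemma 15 for $n=N$ and $n=N+3m$, respectively, with corresponding $P_i$, $R_i$, $\mathfrak d_i$. Then $P_1/Q_1\ne P_2/Q_2$. Otherwise the common reduced denominator would have degree less than $N+m$ and a remainder of degree less than $-N-2m$, contrary to (2.1) and (6.1).

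Put $Y_i=Q_iY-P_i$. To each non-zero triple $(\alpha,\beta,\gamma)$ of polynomials of degree less than $24m$ we attach
$$q=\alpha Y_1^2+\beta Y_1Y_2+\gamma Y_2^2\ne0.$$
We have
$$\begin{aligned}A&=\alpha Q_1^2+\beta Q_1Q_2+\gamma Q_2^2,\\ q'(f)&=2\alpha Q_1R_1+\beta(Q_1R_2+Q_2R_1)+2\gamma Q_2R_2,\\ q(f)&=\alpha R_1^2+\beta R_1R_2+\gamma R_2^2.\end{aligned}\tag{6.3}$$
The first two inequalities in (6.2) hold, so the third fails. Thus the series $q(f)$ form a space of dimension $72m$, and their degrees take $72m$ values
$$-2N+26m>D_1>D_2>\dots>D_{72m}>-2N-100m.$$

Consider the matrix of the linear map which sends a triple to the coefficients of $z^{D_1},\dots,z^{D_{72m}}$ in $q(f)$, in the monomial basis. Its determinant is a non-zero Gaussian integer divisible by $(\mathfrak d_1\mathfrak d_2)^{72m}$. By orthogonalisation, we find an orthonormal basis of triples such that the $i$-th one has $q(f)=c_iz^{D_i}+\cdots$. Then
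$$\sum_{i=1}^{72m}\log|c_i|\ge72m\cdot4N\log\kappa-O(m^2).\tag{6.4}$$

For the $i$-th triple put $\lambda=2N+33m$ and
$$\Phi^{(i)}=\frac1m\log\Big(\kappa^{-2N}\max\big(|q(f)|e^{\lambda g},\ |A|e^{-\lambda g}\big)\Big).$$
The polynomials $\alpha,\beta,\gamma$ are bounded by $e^{O(m)(1+g)}$. By (6.3) and Lemma 15(c), outside $K\cup Z_\varepsilon$ we therefore have
$$\Phi^{(i)}\le C(1+g),\qquad\frac1m\log\big(\kappa^{-2N}|q'(f)|\big)\le C(1+g).\tag{6.5}$$

Fix a large circle $\Gamma$. The function $\log|q(f)|-D_ig$ is subharmonic outside $\Gamma$, including $\infty$, where its value is $\log|c_i|+D_i\log\kappa$. Since $D_i=-2N+O(m)$, it follows that
$$\log|c_i|\le4N\log\kappa+O(m)+m\max_\Gamma\Phi^{(i)}.\tag{6.6}$$

Now choose, for each member of our sequence, an index $i>60m$. By (6.5), Lemma 12 applies to the polynomials $\kappa^{-2N}q$ with $\Omega=\mathbb C$. It yields a subharmonic function $\Phi$ on $\mathbb C$. As $D_i\le-2N-34m$ and $\deg A\le2N+32m$, the function $\Phi^{(i)}+g$ is bounded above near $\infty$. So, outside $\Gamma$, it is at most its maximum on $\Gamma$, which is $O(1)$.

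Hence $\Phi\le O(1)-g$ outside $\Gamma$. A subharmonic function on $\mathbb C$ which tends to $-\infty$ at infinity is identically $-\infty$. By Hartogs' lemma, $\max_\Gamma\Phi^{(i)}\to-\infty$. The choice of indices was arbitrary, so this holds uniformly for the $12m$ indices $i>60m$. For the other indices the maximum is at most $O(1)$, by (6.5). Summing (6.6) over $i$ now contradicts (6.4). $\square$

*Proof of Theorem 14.* *Step 1: $f$ is quadratic.* Let $q_N$ be the polynomial of Lemma 16. We claim that, for large $N$, it is irreducible of degree $2$ over $\mathbb C(z)$.

If $A=0$, then $q_N=QY-P$ with $Q\ne0$, $\deg Q\le32m$ and $\deg(Qf-P)\le-2N$. If $A\ne0$ and $q_N$ splits into two linear factors over $\mathbb C[z]$, then (6.2) shows that one factor $QY-P$ has $\deg Q\le3N$ and $\deg Q+\deg(Qf-P)\le-34m$. Both cases contradict (2.1) and (6.1).

Write $q_N(f+Y)=AY^2+A_1Y+A_0$ and $q_{N+1}(f+Y)=BY^2+B_1Y+B_0$. The resultant of $q_N$ and $q_{N+1}$ is a polynomial in $z$, and it equals
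$$(AB_0-A_0B)^2-(AB_1-A_1B)(A_1B_0-A_0B_1).$$
By (6.2), its degree is at most $-4m+O(1)$. So it vanishes, and $q_N$ and $q_{N+1}$ are proportional.

Thus all $q_N$ with large $N$ are polynomial multiples of one primitive polynomial $q$. We get $\deg q(f)\le-2N$ for all large $N$, that is, $q(f)=0$. As $f$ has rational coefficients, we may take $q\in\mathbb Z[z][Y]$.

*Step 2: a torsion point.* Here we follow the idea of [3]. Let $X$ be the smooth projective curve with function field $\mathbb Q(z,f)$. The expansion in $1/z$ defines a rational point $\infty_+$, unramified over $z=\infty$. Let $\infty_-$ be the other point over $\infty$. A bar denotes conjugation over $\mathbb Q(z)$, and $A$ is now the leading coefficient of $q$.

Let $H_n\ne0$. The signed maximal minors of $\mathbf H(n,1)$, divided by $d_n$, are the coefficients of a polynomial $Q\in\mathbb Z[z]$ of degree $n$ with $\deg R<-n$. By Lemmas 5 and 11 they are at most $e^{o(n^2)}$. Consider
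$$W=Q^2q(P/Q)=AR\bar R\in\mathbb Z[z]\setminus\{0\}.$$
Its coefficients are at most $e^{o(n^2)}$. Its degree is bounded, since $\bar R=R+(\bar f-f)Q$ has degree at most $n+O(1)$.

The divisor $E_n=\operatorname{div}R-n(\infty_+-\infty_-)$ has degree zero and is bounded below by a fixed divisor. So it consists of boundedly many points, counted with multiplicity. They lie over $\infty$ and over the zeros of $AW$, whose logarithmic heights $h$ are $o(n^2)$.

Let $\hat h$ be a Néron–Tate height on the Jacobian of $X$. Its square root satisfies the triangle inequality, it vanishes exactly on torsion points, and $\hat h([\xi-\infty_+])=O(1+h(z(\xi)))$ for $\xi\in X(\overline{\mathbb Q})$ [16, Part B]. Therefore
$$n^2\,\hat h([\infty_+-\infty_-])=\hat h([E_n])=o(n^2).$$
Since there are infinitely many such $n$, the class $[\infty_+-\infty_-]$ is torsion.

Hence there is a function $u=z^k+\cdots\in\mathbb Q(z,f)$ with divisor $k(\infty_--\infty_+)$, for some $k\ge1$. Then $\Delta=u+\bar u$ is a monic polynomial of degree $k$, and $c=u\bar u$ is a non-zero rational number. As $u\notin\mathbb Q(z)$, we have $\mathbb Q(z,f)=\mathbb Q(z,\sqrt{\Delta^2-4c})$.

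*Step 3: integrality.* Put $\tilde u=x^ku(1/x)$ and $b=x^k\Delta(1/x)$. Then
$$\tilde u\,(b-\tilde u)=cx^{2k},\qquad\tilde u(0)=1,$$
and $\tilde u$ lies in the fraction field of the factorial ring $\mathbb Z[[x]]$. Let $r$ be a common denominator of $c$ and of the coefficients of $b$. The element $r\tilde u$ is integral over $\mathbb Z[[x]]$, so it lies in this ring. There it divides $r^2cx^{2k}$, whose prime factors are $x$ and rational primes. Since $\tilde u(0)=1$, it follows that $\tilde u$ is a unit of $\mathbb Z[[x]]$.

In $b=\tilde u+cx^{2k}/\tilde u$, the coefficients of $1,x,\dots,x^k$ now show that $b\in\mathbb Z[x]$, and the coefficient of $x^{2k}$ shows that $c\in\mathbb Z$. $\square$

*Proof of Theorem 1.* Proposition 7 gives (iii) $\Rightarrow$ (ii). A C-finite sequence of rational numbers has numerators and denominators at most $e^{O(n)}$, so (ii) $\Rightarrow$ (i).

Assume (i). If $F$ is rational, there is nothing to prove. Otherwise, $|H_n|\le|c|^{n^2/2k}e^{o(n^2)}$ and Theorem 4 show that $F$ converges. So $F$ has finitely many singularities, and Theorem 3 gives $\kappa\le|c|^{1/2k}$.

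For each prime $p\mid c$ we have $|H_n|_p\le|c|_p^{n^2/2k}e^{o(n^2)}$. By Lemma 9, the same bound holds for $|d_n|_p$. Hence
$$d_n\ge|c|^{n^2/2k}e^{-o(n^2)}\ge\kappa^{n^2}e^{-o(n^2)},$$
and Theorem 14 yields (iii). $\square$

## 7. Specialisations

We begin with the case where no quadratic power is divided out.

*Proof of Corollary 2.* We may assume that $F$ is not rational. If (iii) holds with $c=1$, then $(H_n)$ is C-finite by Proposition 7, and then $\limsup|H_n|^{1/n^2}\le1$.

Conversely, this inequality gives (i), and so (iii) holds for some $b,c,k$. The C-finite sequence of Proposition 7 is not eventually zero. Therefore $\limsup|H_n|^{1/n^2}=|c|^{1/2k}$, and $c=\pm1$. If $c=-1$, we replace $(b,c,k)$ by $(b^2+2x^{2k},1,2k)$, which defines the same field. $\square$

Modular patterns such as (1.1) turn out to be forced by size alone.

**Corollary 17.** *Let $(a_n)$ be a P-recursive sequence of integers.*

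(a) *If $(H_n)$ is bounded, then it is eventually periodic.*

(b) *If $(H_n)$ has polynomial growth, then it is eventually a quasi-polynomial.*

(c) *If $(H_n)$ is P-recursive, then it is C-finite.*

*In each case $F$ is rational or quadratic.*

*Proof.* In each case $\log|H_n|\le O(n\log n)$, so Corollary 2 applies. In (a) and (b), the non-zero characteristic roots of the integer sequence $(H_n)$ are algebraic integers by Fatou's lemma, and all their conjugates lie in the closed unit disc. By Kronecker's theorem they are roots of unity. $\square$

Condition (iii) depends only on the field generated by $F$. So one evaluation entails many others.

**Corollary 18.** *Let $(a_n)$ be a P-recursive sequence of integers with $\log|H_n|\le o(n^2)$. Then every power series in $\mathbb Q(x,F)$ has C-finite Hankel determinants. This applies in particular to all shifts of all convolution powers of $(a_n)$.*

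*Proof.* Combine Corollary 2 and Proposition 7. $\square$

Finally, the restriction to three kinds of steps in (1.1) is essential.

**Corollary 19.** *Let $h\ge1$. Give the steps $(1,s)$, $-1\le s\le h$, integer weights $w_s$ with $w_{-1}w_h\ne0$. Let $a_n$ be the total weight of the paths from $(0,0)$ to $(n,0)$ which stay weakly above the horizontal axis. Then conditions* (i)–(iii) *hold if and only if $h=1$.*

*Proof.* Decomposing a path according to its first step shows that $u=w_{-1}xF$ satisfies $u=x\sum_sw_su^{s+1}$. Thus $x$ is a rational function of $u$ of degree $h+1$, and $F$ has degree $h+1$ over $\mathbb Q(x)$. So (iii) fails for $h\ge2$. For $h=1$ it holds with $k=1$, $b=1-w_0x$ and $c=w_{-1}w_1$. $\square$

## 8. Concluding remarks and questions

**8.1. Which sequences have product formulae?** Theorem 1 does not cover every kind of closed form. The ternary tree numbers have a cubic generating function, and their Hankel determinants are products of quotients of factorials [10]. These violate (i). Must a D-finite series with such a product formula satisfy a Riccati equation over $\mathbb C(x)$?

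**8.2. Is there a converse for Somos recurrences?** For quadratic $F$, the class $[\infty_+-\infty_-]$ need not be torsion, and the $H_n$ may then satisfy bilinear recurrences of Somos type [17]. Does such a recurrence force a D-finite series to be rational or quadratic?

**8.3. Other coefficients.** By Eisenstein's theorem, an algebraic series over $\mathbb Q$ has integer coefficients after rescaling, and Theorem 1 then applies to it. For P-recursive sequences of arbitrary complex numbers, the proof given here does not work, because Section 6 is arithmetical. We do not know whether C-finite Hankel determinants force $F$ to be rational or quadratic in that generality.
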